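# Multiplier Methods with a Fixed Penalty Parameter for Semilinear Elliptic State Constrained Optimal Control Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an augmented Lagrange method solves a semilinear elliptic control problem with pointwise state constraints without increasing the penalty parameter. The multiplier is only assumed to be a measure. For the classical method, the answer is a second-order condition whose test cone ignores the singular part of this measure. Its strict form is sufficient for convergence in the mean, and its non-strict form is necessary. For smooth data and a unique multiplier, a strong form of the condition gives convergence of the whole sequence. An example shows that the classical method can fail for every penalty parameter although all standard regularity conditions hold. An exponential update removes the obstruction: given a unique multiplier and the usual strong second-order condition, it converges with a fixed parameter and squared error $O(\log k/k)$.

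## 1 Introduction

This paper is concerned with multiplier methods for the non-convex problem

$$\min\ J(y,u):=\tfrac12\|y-y_d\|_{L^2(\Omega)}^2+\tfrac\alpha2\|u\|_{L^2(\Omega)}^2\tag{P}$$

subject to

$$Ay+d(y)=u\ \text{ in }\Omega,\qquad \partial_{\nu_A}y=0\ \text{ on }\Gamma,\qquad y\le\psi\ \text{ in }\bar\Omega,\qquad u\in U_{ad}.$$

In step $k$, the classical augmented Lagrange method minimizes

$$J(y,u)+\frac1{2\rho}\|(\mu_k+\rho(y-\psi))_+\|^2_{L^2(\Omega)}$$

without the state constraint and sets $\mu_{k+1}=(\mu_k+\rho(y_k-\psi))_+$. In finite dimensions, its advantage over a penalty method is that a fixed $\rho$ suffices under second-order sufficient conditions [5, 12]. The same holds in Hilbert spaces for finitely many inequalities [13]. The multiplier of (P), however, is in general a measure [7], so there need not be any multiplier in the space where the iteration takes place.

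In convex programming, primal convergence does not require a multiplier [20], and convex state constrained problems were treated in [3]. For (P), Karl, Neitzel and Wachsmuth [16] proved subsequential convergence of a method that increases $\rho$ unless a residual decreases geometrically. They observed that $\rho$ appears to tend to infinity in all their examples. For methods of this kind, bounded penalty parameters are exceptional and force a multiplier in $L^2(\Omega)$ [15, 17]. Saddle points of augmented Lagrangians for semi-infinite programs were studied in [6, 21]. To our knowledge, it has remained open whether the growth of $\rho$ is caused by the update rule or is unavoidable for (P).

We show that both cases occur and identify what separates them. Let $\bar u$ be a local solution with multiplier $\bar\mu$. The usual second-order conditions test the Hessian of the Lagrangian on directions whose linearized state vanishes on the support of $\bar\mu$. Our results are the following.

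1. **A sharp criterion.** For the classical method with fixed $\rho$, one has to test on a larger cone, in which only the absolutely continuous part of $\bar\mu$ forces the linearized state to vanish. Positivity on this cone implies convergence in the mean, which in turn implies nonnegativity (Theorems 4.1 and 4.3). Neither uniqueness of $\bar\mu$ nor any structure of the active set is assumed.
2. **Convergence of the whole sequence.** For smooth data and a unique multiplier, the strong form of this condition gives convergence of all iterates, with a rate for the controls (Theorem 6.4). In the nondegenerate case, only the interior of the active set enters the test cone (Corollary 6.5).
3. **A method that works under the usual condition.** For a unique multiplier, the update $\mu_{k+1}=((1+\mu_k)e^{\rho(y_k-\psi)}-1)_+$ converges with fixed $\rho$ under the usual strong second-order condition, however singular $\bar\mu$ is (Theorem 6.4).
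4. **Separation.** There is a problem satisfying all standard regularity conditions for which the classical method fails with every $\rho$, while the exponential method converges (Theorem 7.1).

Several tools come from earlier work. Exponential and Bregman multiplier methods are well known in convex programming [5, 11], and (3.4) below is the three-point identity of [9]. Comparing the iterates with a mollified solution is an idea of [14]. Chizat [10] used it for convex problems over measures and obtained rates of the same form as ours. The localization to a ball follows [16]. The new points are the identification of the convexity that each penalty term supplies near a measure, and a local energy estimate that keeps the classical multipliers from concentrating.

The paper is organized as follows. Sections 2 and 3 introduce the problem and the methods. Section 4 proves the sharp criterion. Section 5 studies the regular part of the multiplier, and Section 6 proves convergence of the whole sequence. Section 7 contains the example.

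**Notation.** We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $L^2_+$ for its nonnegative cone. The $L^1$-norm and the total variation norm are both denoted by $\|\cdot\|_1$. The pairing of $\mathcal M(\bar\Omega)$ with $C(\bar\Omega)$ is $\langle\cdot,\cdot\rangle$, and $\operatorname{avg}_B$ is the mean value over $B$. Generic constants $c,C>0$ do not depend on $\rho$ or the iteration index.

## 2 The Optimal Control Problem

**Assumption 1 (Standing assumptions).**

1. $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, is a bounded Lipschitz domain with boundary $\Gamma$.
2. $Ay=-\sum_{i,j}\partial_j(a_{ij}\partial_iy)+a_0y$ is uniformly elliptic with Lipschitz coefficients $a_{ij}$, and $0\le a_0\in L^\infty(\Omega)$, $a_0\ne0$.
3. $d(x,y)$ is measurable in $x$ and of class $C^2$ in $y$, with $d_y\ge0$. The functions $d,d_y,d_{yy}$ are bounded at $y=0$, and $d_{yy}$ is locally Lipschitz in $y$, uniformly in $x$.
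4. $\alpha>0$, $y_d\in L^2(\Omega)$, $\psi$ is Hölder continuous, and $U_{ad}=\{u:u_a\le u\le u_b\}$ with $u_a\le u_b$ in $L^\infty(\Omega)$.

### 2.1 The State Equation

The Neumann problem for $A$ maps $L^2(\Omega)$ boundedly into a Hölder space [18]. Together with the standard differentiability theory [19], this gives $\beta\in(0,1]$ with the following properties. We have $\psi\in C^{0,\beta}(\bar\Omega)$. The control-to-state map $S:L^2(\Omega)\to C^{0,\beta}(\bar\Omega)$ is of class $C^2$, and $S,S',S''$ are bounded and Lipschitz on bounded sets. Weak convergence of controls implies uniform convergence of states.

We set

$$f(u):=J(S(u),u),\qquad g(u):=S(u)-\psi,\qquad \mathcal L(u,\lambda):=f(u)+\langle\lambda,g(u)\rangle .$$

The gradient of $\mathcal L$ with respect to $u$ is $\mathcal L'(u,\lambda)=p+\alpha u$, where

$$p=p(u,\lambda):=S'(u)^*(S(u)-y_d+\lambda)\in L^2(\Omega)$$

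is the adjoint state. A pair with $u\in U_{ad}$ and $0\le\lambda\in\mathcal M(\bar\Omega)$ is called *stationary* if

$$(\mathcal L'(u,\lambda),v-u)\ge0\qquad\forall v\in U_{ad}.\tag{2.1}$$

Then $\mathcal L'(u,\lambda)(v-u)\ge0$ holds pointwise a.e., and $u$ is the projection of $-p/\alpha$ onto $[u_a,u_b]$.

### 2.2 Optimality Conditions

The next assumption is also in force throughout.

**Assumption 2 (Linearized Slater condition).** The control $\bar u$ is a local solution of (P) in $L^2(\Omega)$, and some $\hat u\in U_{ad}$ satisfies $g(\bar u)+g'(\bar u)(\hat u-\bar u)<0$ on $\bar\Omega$.

Put $\bar y:=S(\bar u)$, $\bar f:=f(\bar u)$ and $\mathcal A:=\{\bar y=\psi\}$. Let $\Lambda$ be the set of measures $\bar\mu\ge0$ supported in $\mathcal A$ for which $(\bar u,\bar\mu)$ is stationary. It is nonempty by the usual multiplier rule, cf. [7].

For $\bar\mu\in\Lambda$, let $\bar\mu_{ac}$ be the density of its absolutely continuous part, and write

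$$\bar b:=\mathcal L'(\bar u,\bar\mu),\qquad H(h):=\mathcal L''(\bar u,\bar\mu)h^2,\qquad z_h:=S'(\bar u)h .$$

We will test $H$ on the following subsets of $L^2(\Omega)$, which depend on $\bar\mu$:

$$\begin{aligned}
V_1&:=\{h:\ \bar bh=0\text{ a.e.},\ z_h=0\text{ on }\operatorname{supp}\bar\mu\},\\
V_0&:=\{h:\ \bar bh=0\text{ a.e.},\ \bar\mu_{ac}z_h=0\text{ a.e.}\},\\
\mathcal C_0&:=\{h\in V_0:\ h\ge0\text{ where }\bar u=u_a,\ h\le0\text{ where }\bar u=u_b,\ z_h\le0\text{ a.e. on }\mathcal A\}.
\end{aligned}$$

Positivity of $H$ on $V_1\setminus\{0\}$ is the usual strong second-order condition. Both $V_1$ and $\mathcal C_0$ contain the critical cone of [8].

**Lemma 2.1.**

(a) If $u_j\to u$ in $L^2(\Omega)$ and $\lambda_j\rightharpoonup^*\lambda$, then $\mathcal L'(u_j,\lambda_j)\to\mathcal L'(u,\lambda)$ and $\mathcal L''(u_j,\lambda_j)\to\mathcal L''(u,\lambda)$ in norm.

(b) If $(u_j,\lambda_j)$ are stationary, $u_j\to\bar u$ and $\liminf\mathcal L(u_j,\lambda_j)\ge\bar f$, then the limit of every weak\* convergent subsequence of $(\lambda_j)$ lies in $\Lambda$.

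(c) If $\|h_j\|=1$, $h_j\rightharpoonup h$ and $\limsup H(h_j)\le0$, then $h\ne0$ and $H(h)\le0$.

*Proof.* The functions $S'(u)h$ and $S''(u)h^2$ with $\|h\|\le1$ form relatively compact subsets of $C(\bar\Omega)$. Weak\* convergent sequences converge uniformly on such sets, which gives (a).

In (b), a limit $\lambda\ge0$ is stationary by (a) and satisfies $\langle\lambda,g(\bar u)\rangle\ge0$. Hence it is supported in $\mathcal A$.

Finally, $S''(\bar u)h^2=-S'(\bar u)(d_{yy}(\bar y)z_h^2)$. Thus $H(h)-\alpha\|h\|^2$ is weakly sequentially continuous, which gives (c). ∎

## 3 The Augmented Lagrange Method

### 3.1 The Sub-Problem

We treat the classical method ($\kappa=0$) and the exponential method ($\kappa=1$) together. Let

$$\begin{aligned}
\varphi(t)&=\tfrac12t^2,& E(t)&=\tfrac12t^2&&\text{if }\kappa=0,\\
\varphi(t)&=(1+t)\log(1+t)-t,& E(t)&=e^t-1-t&&\text{if }\kappa=1.
\end{aligned}$$

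In both cases $E(t)\ge\frac13\min(t^2,|t|)$ on $\mathbb R$. For $u\in U_{ad}$ and $\mu\in L^2_+$ define

$$\xi:=\max\big(g(u),-\varphi'(\mu)/\rho\big),\qquad s:=\xi-g(u)\ge0,$$

$$f_{AL}(u,\mu):=f(u)+\int_\Omega\mu\xi+\frac{1+\kappa\mu}{\rho}E(\rho\xi)\,dx.\tag{3.1}$$

The function $\xi$ minimizes the integrand pointwise among all values $\ge g(u)$. Hence $f_{AL}(\bar u,\mu)\le\bar f$.

The updated multiplier $\lambda\in L^2_+$ is defined by $\varphi'(\lambda)=\varphi'(\mu)+\rho\xi$, that is,

$$\lambda=(\mu+\rho g(u))_+\quad(\kappa=0),\qquad\lambda=\big((1+\mu)e^{\rho g(u)}-1\big)_+\quad(\kappa=1).\tag{3.2}$$

We have $\lambda s=0$, and the gradient of $f_{AL}(\cdot,\mu)$ at $u$ is $\mathcal L'(u,\lambda)$. For $\kappa=0$,

$$f_{AL}(u,\mu)=f(u)+\frac{\|\lambda\|^2-\|\mu\|^2}{2\rho},$$

which is the functional of [16] up to a constant.

Let $D(\nu,\mu):=\int_\Omega\varphi(\nu)-\varphi(\mu)-\varphi'(\mu)(\nu-\mu)\,dx\ge0$. Substituting $\lambda=\mu+\rho\xi$, respectively $1+\lambda=(1+\mu)e^{\rho\xi}$, gives

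$$\mathcal L(u,\lambda)=f_{AL}(u,\mu)+\delta,\qquad\delta:=\frac1\rho\int_\Omega(1+\kappa\lambda)E(-\rho\xi)\,dx\ge0,\tag{3.3}$$

$$\mathcal L(u,\nu)+(\nu,s)=f_{AL}(u,\mu)+\frac{D(\nu,\mu)-D(\nu,\lambda)}\rho\qquad\forall\nu\in L^2_+.\tag{3.4}$$

We localize with $U^r:=\{u\in U_{ad}:\|u-\bar u\|\le r\}$. The direct method shows that $f_{AL}(\cdot,\mu)$ has a minimizer on $U^r$.

> **Algorithm 1.** Fix $\kappa\in\{0,1\}$, $r>0$, $\rho>0$ and $\mu_1\in L^2_+$. For $k=1,2,\dots$:
>
> 1. Choose any minimizer $u_k$ of $f_{AL}(\cdot,\mu_k)$ on $U^r$.
> 2. Let $\mu_{k+1}$ be the function $\lambda$ of (3.2) for $(u_k,\mu_k)$.

We write $\xi_k,s_k,\delta_k$ for the quantities belonging to $(u_k,\mu_k)$, and

$$G_k:=\bar f-f_{AL}(u_k,\mu_k)\ge0 .$$

The pair $(u_k,\mu_{k+1})$ satisfies (2.1) for all $v\in U^r$. If $\|u_k-\bar u\|<r$, the pair is stationary and $u_k$ is a local solution of the sub-problem on $U_{ad}$.

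### 3.2 Basic Estimates

**Lemma 3.1.** There are $r_0\in(0,1]$ and $C_1$ such that every run with $r\le r_0$ satisfies

$$\|\mu_{k+1}\|_1\le C_1(1+G_k/r),\qquad\delta_k\le C_1(G_k+\|u_k-\bar u\|^2).$$

*Proof.* Let $v:=\bar u+r(\hat u-\bar u)/\max(1,\|\hat u-\bar u\|)\in U^r$. For small $r$, Assumption 2 gives

$$g(u_k)+g'(u_k)(v-u_k)\le g(\bar u)+g'(\bar u)(v-\bar u)+Cr^2\le-cr .$$

We integrate against $\mu_{k+1}$ and use (2.1) and (3.3):

$$cr\|\mu_{k+1}\|_1\le Cr-(\mu_{k+1},g(u_k))\le Cr+G_k .$$

Next, Taylor's formula and (2.1) with $v=\bar u$ yield

$$\bar f\ge\mathcal L(\bar u,\mu_{k+1})\ge\bar f-G_k+\delta_k-C(1+\|\mu_{k+1}\|_1)\|u_k-\bar u\|^2 .$$

Since $\|u_k-\bar u\|^2\le r$, the second estimate follows from the first. ∎

For a measure $\mu\ge0$ and $\varepsilon\in(0,1]$, put

$$\mu^\varepsilon(x):=\int_{\bar\Omega}\frac{1_{B_\varepsilon(x')}(x)}{|B_\varepsilon(x')\cap\Omega|}\,d\mu(x').$$

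As $\Omega$ is Lipschitz and $g(U_{ad})$ is bounded in $C^{0,\beta}(\bar\Omega)$, we have

$$\|\mu^\varepsilon\|_1=\|\mu\|_1,\qquad0\le\mu^\varepsilon\le C\varepsilon^{-N},\qquad|\langle\mu^\varepsilon-\mu,g(u)\rangle|\le C\varepsilon^\beta\quad\forall u\in U_{ad}.\tag{3.5}$$

We set $\theta:=\beta/(\beta+N)$.

## 4 Convergence Analysis of the Classical Method

In this section $\kappa=0$.

### 4.1 A Necessary Condition

We say that there is *no duality gap* for $(r,\rho)$ if

$$\sup_{\mu\in L^2_+}\ \min_{u\in U^r}f_{AL}(u,\mu)=\bar f.\tag{4.1}$$

**Theorem 4.1 (Necessary condition).** If a run of Algorithm 1 satisfies $\frac1K\sum_{k\le K}\|u_k-\bar u\|^2\to0$, then (4.1) holds. If (4.1) holds for some $r,\rho>0$, then there is $\bar\mu\in\Lambda$ with $H\ge0$ on $\mathcal C_0$.

*Proof.* Summing $G_k=\bar f-f(u_k)-(\|\mu_{k+1}\|^2-\|\mu_k\|^2)/(2\rho)$ gives

$$\sum_{k\le K}G_k\le C\sum_{k\le K}\|u_k-\bar u\|+\frac{\|\mu_1\|^2}{2\rho}=o(K).$$

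Thus $\inf_kG_k=0$, which implies (4.1).

Now let $(\nu_j)$ be a maximizing sequence in (4.1). By the minimality of $\xi$ in (3.1),

$$f(u)+(\nu_j,\chi)+\tfrac\rho2\|\chi\|^2\ge\bar f-o(1)$$

for all $u\in U^r$ and all continuous $\chi\ge g(u)$. By Assumption 2, some $u\in U^r$ has $g(u)<0$ on $\bar\Omega$. Taking a negative constant for $\chi$ shows that $\|\nu_j\|_1$ is bounded. A weak\* limit point $\bar\mu\ge0$ satisfies

$$\mathcal L(u,\bar\mu)+\int_{\bar\Omega}s\,d\bar\mu+\tfrac\rho2\|g(u)+s\|^2\ge\bar f\qquad\forall u\in U^r\tag{4.2}$$

for all continuous $s\ge0$. By density in $L^2(\bar\mu+dx)$, this extends to bounded Borel functions $s\ge0$.

The choice $u=\bar u$, $s=-(1-t)g(\bar u)$ with $t\downarrow0$ gives $\langle\bar\mu,g(\bar u)\rangle\ge0$. So $\bar\mu$ is supported in $\mathcal A$.

Choose a Borel set $Z\subset\mathcal A$ that carries $\bar\mu$ and agrees with $\{\bar\mu_{ac}>0\}$ up to a Lebesgue null set. Take $s=0$ on $Z$ and $s=(-g(u))_+$ elsewhere. Then (4.2) becomes

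$$\mathcal L(u,\bar\mu)+\tfrac\rho2Q(g(u))\ge\bar f,\qquad Q(z):=\int_Zz^2\,dx+\int_{\Omega\setminus Z}z_+^2\,dx.\tag{4.3}$$

Since $Q(g(u))\le\|S(u)-\bar y\|^2\le C\|u-\bar u\|^2$, the pair $(\bar u,\bar\mu)$ is stationary. Hence $\bar\mu\in\Lambda$.

Let $h\in\mathcal C_0$ and $h_j:=j(P_{U_{ad}}(\bar u+h/j)-\bar u)$. Then $|h_j|\le|h|$, $h_j\to h$ and $\bar bh_j=0$. Insert $u=\bar u+th_j$ into (4.3) and let $t\downarrow0$. Dominated convergence gives

$$H(h_j)+\rho\,Q(1_{\mathcal A}z_{h_j})\ge0 .$$

As $j\to\infty$, the second term tends to $\rho\,Q(1_{\mathcal A}z_h)=0$. ∎

The obstruction does not depend on the update rule. Suppose $u_k$ minimizes the sub-problem on $U^r$ for arbitrary $\mu_k\in L^2_+$ and $\rho_k\le\rho$, with $u_k\to\bar u$ and $(\mu_k,g(u_k))\to0$. Then (4.1) holds, because $f_{AL}\ge\mathcal L$ and $f_{AL}$ is nondecreasing in $\rho$.

### 4.2 A Sufficient Condition

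**Lemma 4.2.** Let $\bar\mu\in\Lambda$ satisfy $H>0$ on $\mathcal C_0\setminus\{0\}$, and put $m:=\min(\bar\mu_{ac},1)$. There are $r_1\in(0,r_0]$ and $c,\sigma>0$ such that

$$\mathcal L(u,\bar\mu)+(m,s)+\sigma\|g(u)+s\|^2\ge\bar f+c\|u-\bar u\|^2\qquad\forall u\in U^{r_1},\ s\in L^2_+ .$$

*Proof.* Otherwise the inequality fails at some $(u_j,s_j)$ for $r_1=c=1/\sigma=1/j$. Then $t_j:=\|u_j-\bar u\|>0$. Along a subsequence, $h_j:=(u_j-\bar u)/t_j\rightharpoonup h$, and Taylor's formula gives

$$t_j^{-1}\|\bar bh_j\|_1+\tfrac12H(h_j)+t_j^{-2}(m,s_j)+jt_j^{-2}\|g(u_j)+s_j\|^2\le o(1).$$

By Lemma 2.1(c), $h\ne0$ and $H(h)\le0$.

The three nonnegative terms are bounded. Hence $\bar bh=0$ and $s_j/t_j\to-z_h$ in $L^2(\mathcal A)$. It follows that $z_h\le0$ a.e. on $\mathcal A$ and $(m,z_h)=0$. The sign conditions on $h$ are inherited from $h_j$. Thus $h\in\mathcal C_0$, a contradiction. ∎

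**Theorem 4.3 (Convergence in the mean).** Suppose $H>0$ on $\mathcal C_0\setminus\{0\}$ for some $\bar\mu\in\Lambda$. There are $\rho_*,C$ such that for $r\le r_1$, $\rho\ge\rho_*$ and every $\mu_1\in L^2_+$,

$$\frac1K\sum_{k=1}^K\big(G_k+\|u_k-\bar u\|^2\big)\le C(1+\|\mu_1\|^2)(\rho K)^{-\theta}\qquad\forall K\ge1 .$$

*Proof.* Apply (3.4) with $\nu:=m+(\bar\mu-m)^\varepsilon\ge m$. Lemma 4.2 and (3.5) give

$$G_k+c\|u_k-\bar u\|^2\le\sigma\|\xi_k\|^2+C\varepsilon^\beta+\frac{D(\nu,\mu_k)-D(\nu,\mu_{k+1})}\rho .$$

Since $\|\xi_k\|^2=2\delta_k/\rho$, Lemma 3.1 shows that $\sigma\|\xi_k\|^2$ is at most half of the left-hand side for $\rho\ge\rho_*\ge1$. Sum over $k$, use $D(\nu,\mu_1)\le C\varepsilon^{-N}+\|\mu_1\|^2$, and take $\varepsilon=(\rho K)^{-1/(\beta+N)}$. ∎

In particular, $G_k\to0$ and $u_k\to\bar u$ along a set of indices of density one. Along this set, $(\mu_{k+1})$ is bounded in $L^1(\Omega)$ and its weak\* limit points lie in $\Lambda$, by Lemmas 3.1 and 2.1(b).

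## 5 The Regular Part of the Multiplier

The quadratic penalty term adds convexity only where the updated multiplier is positive. Weak\* closeness to $\bar\mu$ does not prevent this set from having very small measure. To control every iterate of the classical method, we must rule out such concentration. The exponential method does not need this section.

**Assumption 3 (Smooth data).** We have $A=-a\Delta+a_0$ with a constant $a>0$. The functions $\psi$ and $u_\psi:=A\psi+d(\psi)$ belong to $H^2(\Omega)$, and $u_a+c_0\le u_\psi\le u_b-c_0$ for some $c_0>0$. The function

$$F:=y_d-\psi-\alpha(A+d_y(\psi))u_\psi$$

is continuous in $\Omega$.

This assumption concerns the data only. It holds throughout the section.

### 5.1 A Local Energy Estimate

For a stationary pair $(u,\lambda)$, put

$$z:=g(u),\qquad h:=u-u_\psi,\qquad q:=p(u,\lambda)+\alpha u_\psi .$$

The state and adjoint equations give

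$$|a\Delta z+h|\le C|z|,\qquad-a\Delta q+b_1q+b_2z=\lambda-F\quad\text{in }\mathcal D'(\Omega),\tag{5.1}$$

with $|b_1|,|b_2|\le C$. In particular $z\in W^{2,4}_{loc}(\Omega)\subset C^1(\Omega)$. Moreover, $h$ is the projection of $-q/\alpha$ onto an interval containing $[-c_0,c_0]$. Therefore

$$qh\le0,\qquad\alpha h^2\le|qh|,\qquad|q|\le\alpha|h|+|qh|/c_0.\tag{5.2}$$

**Lemma 5.1.** Let $n\ge4$ be an integer and $t\in(0,1]$. Let $\zeta\in C_c^\infty(\Omega)$ satisfy $0\le\zeta\le1$ and $t|\nabla\zeta|+t^2|\Delta\zeta|\le M_0$. Put $T:=\operatorname{supp}\zeta$ and $\eta:=\max_T(|\nabla z|/t+|z|/t^2)$. Then

$$\langle\lambda-F,\zeta^nz\rangle+\frac14\int\zeta^n|qh|\le C\eta^{n/2}\int_T|qh|+\frac C{t^4}\int_T\zeta^{n-4}z^2,$$

where $C$ depends only on $n$, $M_0$ and the data.

*Proof.* Testing the equation for $q$ with $\zeta^nz\in H^2_0(\Omega)$ gives

$$\langle\lambda-F,\zeta^nz\rangle+\int\zeta^n|qh|\le C\int|q|\Big(\zeta^{n-1}\frac{|\nabla z|}t+\zeta^{n-2}\frac{|z|}{t^2}\Big)+C\int\zeta^nz^2 .$$

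Insert the last bound of (5.2). By Young's inequality, the contribution of $|qh|/c_0$ is at most

$$C\eta\int\zeta^{n-2}|qh|\le\frac14\int\zeta^n|qh|+C\eta^{n/2}\int_T|qh| .$$

Testing the equation for $z$ with $\zeta^{n-2}z$ yields

$$\int\zeta^{n-2}|\nabla z|^2\le C\int\zeta^{n-2}|hz|+Ct^{-2}\int_T\zeta^{n-4}z^2 .$$

Hence, again by Young's inequality, the contribution of $\alpha|h|$ is at most

$$\frac\alpha2\int\zeta^nh^2+Ct^{-4}\int_T\zeta^{n-4}z^2 .$$

Now use $\alpha h^2\le|qh|$. ∎

### 5.2 The Structure of the Active Set

For active sets with a smooth boundary, the structure of $\bar\mu$ was described in [4]. We need a version without this hypothesis. The proof is a local energy argument in the spirit of [2]. It uses the following result [1, Theorem 1.1]: if $q\in L^1_{loc}$ and $\Delta q$ is a locally finite measure, then the absolutely continuous part of $\Delta q$ vanishes a.e. on $\{q=0\}$.

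**Lemma 5.2.** Let $R:=\operatorname{int}\mathcal A\cap\{F>0\}$ and $\bar\mu\in\Lambda$. Then $\bar\mu_{ac}=F$ a.e. on $\mathcal A$, and $\bar\mu=F\,dx$ on $R$. The sets $\{\bar\mu_{ac}>0\}$ and $R$ agree up to a null set.

*Proof.* Take $(u,\lambda)=(\bar u,\bar\mu)$, so that $z\le0$. Almost everywhere on $\mathcal A$ we have $\Delta z=0$, hence $h=0$ and $q=0$. The first two claims follow from (5.1) and the quoted result.

It remains to show that almost every $x_0\in\mathcal A\cap\Omega$ with $F(x_0)>0$ is interior to $\mathcal A$. All balls below lie in a small neighborhood of $x_0$ on which $F\ge c>0$. For a center $x$, set

$$\Phi(t):=\operatorname{avg}_{B_t(x)}\big(|qh|+t^{-4}z^2\big),\qquad\Psi(t):=t^{-4}\Phi(t).$$

Since $h$ is bounded, the scaled interior $H^2$- and $W^{2,4}$-estimates give

$$\sup_{B_{t/2}}|z|\le Ct^2\Phi(t)^{1/2},\qquad\sup_{B_{t/2}}|\nabla z|\le Ct\big(\Phi(t)^{1/2}+\Phi(t)^{1/4}\big).\tag{5.3}$$

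Apply Lemma 5.1 with $n=4$ and a cutoff between $B_{t/4}$ and $B_{t/2}$. By complementarity, $\langle\bar\mu-F,\zeta^4z\rangle=\int\zeta^4F|z|$. Thus, if $\Phi(t)\le1$,

$$\operatorname{avg}_{B_{t/4}}(|z|+|qh|)\le C\Phi(t)^{3/2}+Ct^{-4}\operatorname{avg}_{B_{t/2}}z^2.\tag{5.4}$$

*Decay at $x_0$.* We may assume that $x_0$ is a density point of $\mathcal A$ and that $\operatorname{avg}_{B_t(x_0)}|qh|\to0$. For $x=x_0$, (5.3) gives

$$t^{-4}\operatorname{avg}_{B_{t/2}}z^2\le o(1)\,\Phi(t)\qquad(t\to0).$$

Hence $\Phi(t/2)\le o(1)(1+\Phi(t))$, and $\Phi\to0$ along dyadic radii. Then (5.4) gives $\Phi(t/4)\le o(1)\Phi(t)$. So $\Psi\to0$ along these radii as well.

*Small values of $\Psi$ force contact.* Let $x$ be arbitrary and $\Psi(t)$ small. By (5.4), $\operatorname{avg}_{B_{t/4}}|z|\le C\Phi(t)$. Together with (5.3), this yields

$$t^{-4}\operatorname{avg}_{B_{t/4}}z^2\le C\Psi(t)^{1/2}\Phi(t).$$

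Using (5.4) at radius $t/2$, we obtain $\Psi(t/8)\le C\Psi(t)^{3/2}$. Hence there is $\varepsilon_0>0$, independent of $x$ and $t$, such that $\Psi(t)\le\varepsilon_0$ implies $\Psi(8^{-j}t)\le\varepsilon_0$ for all $j$. In that case $z(x)=0$.

For $x\in B_{t/2}(x_0)$, the value $\Psi(t/2)$ at $x$ is at most $2^{N+8}$ times the value $\Psi(t)$ at $x_0$. Therefore $z=0$ near $x_0$. ∎

### 5.3 A Local Bound on the Multiplier Iterates

**Lemma 5.3.** Let $\kappa=0$, $n\ge8$ and $\zeta\in C_c^\infty(R)$ with $0\le\zeta\le1$. If $(u_k,\mu_{k+1})$ is stationary and $\|\mu_{k+1}\|_1\le2C_1$, then

$$\int\zeta^n(\mu_{k+1}-F)^2\le\int\zeta^n(\mu_k-F)^2+C\rho\big(\|\xi_k\|^2+\|u_k-\bar u\|^{n/8}\big).$$

*Proof.* Use Lemma 5.1 for $(u_k,\mu_{k+1})$ with $t=1$. On $R$ we have $z=S(u_k)-\bar y$. Interior regularity and the control bounds give

$$\eta\le C\|u_k-\bar u\|_{L^4(\Omega)}\le C\|u_k-\bar u\|^{1/2}\le C .$$

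Also $\int|qh|\le C$, since the adjoint state is bounded in $L^2(\Omega)$.

From $\mu_{k+1}-\mu_k=\rho\xi_k$, $\xi_k=z+s_k$ and $\mu_{k+1}s_k=0$ we get

$$(\mu_{k+1}-F)^2-(\mu_k-F)^2\le2\rho\big[(\mu_{k+1}-F)z-Fs_k\big].$$

Since $F\ge c>0$ on $T$, the integral of the bracket against $\zeta^n$ is at most

$$C\eta^{n/2}+C\int\zeta^{n-4}z^2-c\int\zeta^ns_k .$$

On $T$ we have $z^2\le\xi_k^2+2\eta s_k$ and $0\le s_k\le|z|\le\eta$. Young's inequality gives $2C\eta\zeta^{n-4}\le c\zeta^n+C'\eta^{n/4}$. The last display is therefore bounded by $C(\|\xi_k\|^2+\eta^{n/4})$. ∎

## 6 Convergence of the Whole Sequence

Fix $\kappa\in\{0,1\}$ and an arbitrary $\mu_1\in L^2_+$. Lemmas 6.1–6.3 use the following hypothesis.

**Assumption 4 (Strong second-order condition).** We have $\Lambda=\{\bar\mu\}$ and $H>0$ on $V_\kappa\setminus\{0\}$. If $\kappa=0$, Assumption 3 holds.

### 6.1 Convexity Supplied by the Penalty Term

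The difference between the two methods is expressed by the weight

$$w(\lambda):=\min(\lambda,1+\kappa\lambda)=\begin{cases}\min(\lambda,1),&\kappa=0,\\ \lambda,&\kappa=1.\end{cases}$$

For $\kappa=0$, fix $\zeta\in C_c^\infty(R)$ with $0\le\zeta\le1$ such that

$$H(h)>0\quad\text{whenever }h\ne0,\ \bar bh=0,\ \zeta z_h=0.\tag{6.1}$$

To see that this is possible, take cutoffs whose positivity sets increase to $R$. If (6.1) failed for each of them, Lemma 2.1(c) would give $h\ne0$ with $H(h)\le0$, $\bar bh=0$ and $z_h=0$ on $R$. By Lemma 5.2, $h\in V_0$, a contradiction. We also fix an integer $n\ge32/\theta$.

Call a stationary pair $(u,\lambda)\in U^\gamma\times L^2_+$ *$\gamma$-admissible* if

$$\mathcal L(u,\lambda)\ge\bar f-\gamma,\qquad\|\lambda\|_1\le2C_1,$$

and, in the case $\kappa=0$,

$$\int\zeta^n(\lambda-F)^2\le1+\int\zeta^n(\mu_1-F)^2.\tag{6.2}$$

**Lemma 6.1.** There are $\gamma,c,\sigma>0$ such that all $\gamma$-admissible pairs $(u,\lambda)$ and all $v\in U^\gamma$ satisfy

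$$\mathcal L(v,\lambda)-\mathcal L(u,\lambda)+\sigma\int w(\lambda)(S(v)-S(u))^2\ge c\|v-u\|^2,\tag{6.3}$$

$$\mathcal L(u,\bar\mu)-\bar f+\sigma\int w(\lambda)(S(u)-\bar y)^2\ge0.\tag{6.4}$$

Moreover, $\bar u$ is a strict local solution of (P).

*Proof.* Suppose (6.3) fails at $(u_j,\lambda_j,v_j)$ for $\gamma=c=1/\sigma=1/j$. By Lemma 2.1, $\lambda_j\rightharpoonup^*\bar\mu$ and $b_j:=\mathcal L'(u_j,\lambda_j)\to\bar b$.

Put $t_j:=\|v_j-u_j\|>0$. Along a subsequence, $h_j:=(v_j-u_j)/t_j\rightharpoonup h$, and $e_j:=(S(v_j)-S(u_j))/t_j\to z_h$ uniformly. Stationarity gives $b_jh_j\ge0$. By Taylor's formula and Lemma 2.1(a),

$$t_j^{-1}\|b_jh_j\|_1+\tfrac12H(h_j)+j\int w(\lambda_j)e_j^2\le o(1).\tag{6.5}$$

Hence $h\ne0$, $H(h)\le0$ and $\bar bh=0$. Since $\|w(\lambda_j)\|_1\le2C_1$, we also get $\int w(\lambda_j)z_h^2\to0$.

For $\kappa=1$, this means $\langle\bar\mu,z_h^2\rangle=0$. Thus $h\in V_1$, a contradiction.

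For $\kappa=0$, write $\lambda_j=w(\lambda_j)\max(\lambda_j,1)$. By (6.2),

$$\int\zeta^n\lambda_j|z_h|\le\Big(\int w(\lambda_j)z_h^2\Big)^{1/2}\Big(\int\zeta^n\max(\lambda_j,1)^2\Big)^{1/2}\to0 .$$

So $\int\zeta^nF|z_h|=0$, contradicting (6.1).

If (6.4) fails for every $j$, take $t_j:=\|u_j-\bar u\|$, $h_j:=(u_j-\bar u)/t_j$, $e_j:=(S(u_j)-\bar y)/t_j$ and $b_j:=\bar b$. Then (6.5) holds again and leads to the same contradiction.

Finally, suppose feasible controls $u_j\ne\bar u$ converge to $\bar u$ with $f(u_j)\le\bar f$. With the same notation, (6.5) holds with its third term replaced by $t_j^{-1}\langle\bar\mu,|e_j|\rangle$. This gives $0\ne h\in V_1\subset V_\kappa$ with $H(h)\le0$, which is impossible. ∎

From now on, $r\le\min(\gamma,r_0)$ is so small that $\bar u$ is the only solution of (P) restricted to $U^r$, and

$$108\,\sigma\|S(v)-S(u)\|_{C(\bar\Omega)}\le1\qquad\forall u,v\in U^r .$$

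If $\kappa=0$, we also require $r\le r_1$. Lemma 4.2 applies because $\mathcal C_0\subset V_0$.

**Lemma 6.2 (Monotonicity of the dual values).** Let $\rho\ge108\sigma$ and let $(u_k,\mu_{k+1})$ be $\gamma$-admissible. Then

$$c\|u_k-\bar u\|^2\le G_k,\qquad\mathcal L(u_k,\bar\mu)\ge\bar f-\tfrac12G_k,\tag{6.6}$$

$$G_{k+1}+c\|u_{k+1}-u_k\|^2+(1-\kappa)\tfrac\rho4\|\xi_{k+1}\|^2\le G_k.\tag{6.7}$$

*Proof.* Write $\lambda:=\mu_{k+1}$. For $v\in U^r$, let $\xi',s'$ belong to $(v,\lambda)$. By (3.1) and (3.3),

$$f_{AL}(v,\lambda)=\bar f-G_k+\mathcal L(v,\lambda)-\mathcal L(u_k,\lambda)+X(v),$$

where

$$X(v):=\int_\Omega\lambda s'+\frac{1+\kappa\lambda}\rho\big(E(\rho\xi')+E(-\rho\xi_k)\big)\,dx .$$

Put $e:=S(v)-S(u_k)$. Where $\lambda>0$, we have $s_k=0$ and thus $e=\xi'-s'-\xi_k$. So one of $s'$, $|\xi'|$, $|\xi_k|$ is at least $|e|/3$. By the lower bound on $E$, the integrand of $X(v)$ is at least

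$$\tfrac1{27}\,w(\lambda)\min(\rho e^2,|e|)\ge4\sigma\,w(\lambda)e^2 .$$

Hence $X(v)\ge4\sigma\int w(\lambda)e^2$, and (6.3) gives

$$f_{AL}(v,\lambda)\ge\bar f-G_k+c\|v-u_k\|^2+\tfrac12X(v).$$

The choice $v=u_{k+1}$ yields (6.7). The choice $v=\bar u$ yields

$$c\|u_k-\bar u\|^2+2\sigma\int w(\lambda)(S(u_k)-\bar y)^2\le G_k .$$

Together with (6.4), this proves (6.6). ∎

**Lemma 6.3.** Let $\kappa=1$. Then

$$f_{AL}(v,\mu)\ge f(v)+\tfrac\rho2\|g(v)_+\|^2-\|\mu\|_1/\rho.\tag{6.8}$$

Let $W\subset U_{ad}$ be closed and convex, and let $\bar u$ be the only solution of (P) restricted to $W$. Given $M,\varepsilon>0$, for all sufficiently large $\rho$ the conditions $v\in W$, $\|\mu\|_1\le M$ and $f_{AL}(v,\mu)\le\bar f$ imply $\|v-\bar u\|<\varepsilon$.

*Proof.* The integrand in (3.1) equals $\mu(e^{\rho\xi}-1)/\rho+E(\rho\xi)/\rho$, which gives (6.8).

Let $v_j$ satisfy the conditions with $\rho_j\to\infty$. By (6.8), every weak limit point is feasible and $\limsup f(v_j)\le\bar f$. Hence $v_j\rightharpoonup\bar u$ and $f(v_j)\to\bar f$. The states converge strongly, so $\|v_j\|\to\|\bar u\|$ and $v_j\to\bar u$. ∎

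### 6.2 Main Results

**Theorem 6.4 (Convergence with a fixed penalty parameter).** Let Assumption 4 hold and let $\mu_1\in L^2_+$. For every sufficiently small $r>0$ there are $\rho_*,C$ such that each run of Algorithm 1 with $\rho\ge\rho_*$ has the following properties.

(a) $\|u_k-\bar u\|<r$ for all $k$. Thus each $u_k$ is a local solution of the sub-problem on $U_{ad}$.

(b) The sequence $(G_k)$ is nonincreasing, and

$$G_k+\|u_k-\bar u\|^2+\|S(u_k)-\bar y\|^2_{C(\bar\Omega)}\le C\begin{cases}(\rho k)^{-\theta},&\kappa=0,\\[2pt] \log(\rho k)/(\rho k),&\kappa=1.\end{cases}$$

(c) $\mu_k\rightharpoonup^*\bar\mu$ in $\mathcal M(\bar\Omega)$, and the adjoint states converge in $L^2(\Omega)$.

If $\kappa=1$ and $\bar u$ is the unique global solution of (P), the same holds when the sub-problems are minimized over all of $U_{ad}$.

*Proof.* *Step 1: The first iterate.* For $\kappa=0$, Theorem 4.3 with $K=1$ and Lemma 3.1 give

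$$G_1+\|u_1-\bar u\|^2+\rho\|\xi_1\|^2\le C\rho^{-\theta}.\tag{6.9}$$

For $\kappa=1$, Lemma 6.3 with $W=U^r$ shows that $\|u_1-\bar u\|\to0$ as $\rho\to\infty$, uniformly in the choice of $u_1$. By (6.8), also $G_1\to0$.

*Step 2: Estimates along admissible steps.* Suppose $(u_k,\mu_{k+1})$ is $\gamma$-admissible for $1\le k\le K$, where $K\ge0$. By Lemma 6.2, $G_1\ge\dots\ge G_{K+1}$ and

$$\|u_k-\bar u\|^2+\|u_{k+1}-\bar u\|^2\le CG_k\qquad(1\le k\le K).\tag{6.10}$$

From (3.4) with $\nu=\bar\mu^\varepsilon$, (3.5) and (6.6), we obtain

$$\tfrac12G_k\le C\varepsilon^\beta+\frac{D(\nu,\mu_k)-D(\nu,\mu_{k+1})}\rho .$$

Summation and monotonicity give

$$G_k\le C\varepsilon^\beta+\frac{2D(\bar\mu^\varepsilon,\mu_1)}{\rho k}\qquad(1\le k\le K).$$

For $\kappa=0$ we have $D(\bar\mu^\varepsilon,\mu_1)\le C\varepsilon^{-N}$, and we take $\varepsilon=(\rho k)^{-1/(\beta+N)}$. For $\kappa=1$,

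$$D(\bar\mu^\varepsilon,\mu_1)\le\int(1+\bar\mu^\varepsilon)\log(1+\bar\mu^\varepsilon)+\|\mu_1\|_1\le C(1+|\log\varepsilon|),$$

and we take $\varepsilon=(\rho k)^{-1/\beta}$. For $\rho\ge2$ this proves the estimate in (b) for $k\le K$, with $C$ independent of $K$.

*Step 3: The next step is admissible.* By Steps 1 and 2, we have $G_{K+1}\le r$ and $\|u_{K+1}-\bar u\|<r$ once $\rho$ exceeds a threshold independent of $K$. Thus $(u_{K+1},\mu_{K+2})$ is stationary. Lemma 3.1 gives $\|\mu_{K+2}\|_1\le2C_1$, and (3.3) gives $\mathcal L(u_{K+1},\mu_{K+2})\ge\bar f-\gamma$. This settles the case $\kappa=1$.

For $\kappa=0$ we must check (6.2). By (6.7) and (6.9),

$$\sum_{k=1}^{K+1}\rho\|\xi_k\|^2\le\rho\|\xi_1\|^2+4G_1\le C\rho^{-\theta}.$$

By (6.9), (6.10), the rate from Step 2 and $n\theta/16\ge2$,

$$\sum_{k=1}^{K+1}\rho\|u_k-\bar u\|^{n/8}\le C\rho\sum_{k\ge1}(\rho k)^{-2}\le C/\rho .$$

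Summing Lemma 5.3 over $k\le K+1$ therefore gives (6.2) for $\mu_{K+2}$, again for $\rho$ above a threshold independent of $K$.

By induction, all steps are admissible. This proves (a) and (b), and Lemma 2.1 gives (c).

For the last assertion, apply Lemma 6.3 with $W=U_{ad}$, $M=\max(2C_1,\|\mu_1\|_1)$ and $\varepsilon=r$. After increasing $\rho_*$, induction shows that every global minimizer of every sub-problem lies in $U^r$. ∎

The factor $1+\mu_k$ in the exponential method does not conceal an unbounded penalty. By (3.2), the Lipschitz constant of the gradient of $f_{AL}(\cdot,\mu_k)$ on $U_{ad}$ is bounded in terms of $\rho$ and $\|\mu_k\|_1$. It is therefore bounded independently of $k$.

**Corollary 6.5 (The nondegenerate case).** Let $\kappa=0$, let Assumption 3 hold with $F\ne0$ a.e., and let $\Lambda=\{\bar\mu\}$. Suppose $\bar b\ne0$ a.e. where a control bound is active. Put

$$V:=\{h:\ \bar bh=0\text{ a.e.},\ z_h=0\text{ on }\operatorname{int}\mathcal A\}.$$

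If $H>0$ on $V\setminus\{0\}$, the conclusions of Theorem 6.4 hold. If $H(h)<0$ for some $h\in V$, no run of Algorithm 1 converges to $\bar u$, whatever $r$, $\rho$ and $\mu_1$ are.

*Proof.* By Lemma 5.2, $\bar\mu_{ac}=F>0$ a.e. on $\mathcal A$. Hence $\mathcal A$, $\operatorname{int}\mathcal A$ and $R$ agree up to null sets, and $\mathcal C_0=V_0=V$. Apply Theorems 6.4 and 4.1. ∎

The semidefinite borderline case is not decided by these results, and we do not claim that the rates are optimal.

## 7 An Example Separating the Two Methods

Let $\Omega=(-1,1)^2$ and

$$A=-a\Delta+1,\qquad d(y)=e^y-10,\qquad\alpha=1,\qquad\psi=0,\qquad u_a=-11,\qquad u_b=-7 .$$

**Theorem 7.1.** For large $a$ there is a Lipschitz function $y_d$ such that Assumptions 1–3 and the following statements hold.

(a) Problem (P) has a unique global solution $\bar u$, and $f(u)\ge\bar f+\frac14\|u-\bar u\|^2$ for all feasible $u$. The control bounds are inactive, the multiplier is unique, $\operatorname{supp}\bar\mu=\mathcal A$, and $H(h)\ge\frac12\|h\|^2$ on $V_1$.

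(b) For $\kappa=0$ there is a duality gap for all $r,\rho>0$.

(c) Let $\kappa=0$, and let $\rho>0$ and $\mu_1\in L^2_+$ be arbitrary. If the $u_k$ are any local solutions of the sub-problems on $U_{ad}$, with the update (3.2), then $u_k\not\to\bar u$.

(d) For $\kappa=1$, all conclusions of Theorem 6.4 hold.

*Proof.* *Construction.* Define $\omega$ by $\omega(0)=0$ and $\omega'(t)=t(1+13t)(1-t)^3$. Then $\omega>0$ on $(0,1]$, $\omega'(1)=\omega'''(1)=0$ and $\omega'''(0)=20$. Set

$$\bar y:=-a^{-2}\omega(|x_1|),\qquad\bar u:=A\bar y+d(\bar y)=a^{-1}\omega''(|x_1|)+\bar y+e^{\bar y}-10,\qquad\bar p:=-\bar u .$$

Both $\bar y$ and $\bar p$ satisfy the Neumann condition, and $\mathcal A=\{x_1=0\}$. Let $\bar\mu$ be $40$ times the length measure on $\mathcal A$. The singular part of $A\bar p$ equals $\bar\mu$, so

$$y_d:=\bar y+\bar\mu-(A+e^{\bar y})\bar p$$

is a function. It is even in $x_1$ and smooth for $x_1\ge0$, hence Lipschitz. With this choice, $(\bar u,\bar\mu)$ is stationary and $\bar b=0$.

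As $a\to\infty$, we have $\bar y\to0$ and $\bar u\to-9$ uniformly. Take $a\ge20$ so large that $-10<\bar u<-8$. By the maximum principle, $\hat u:=\bar u-1$ satisfies the linearized Slater condition.

The range of $S'(\bar u)$ contains the Neumann eigenfunctions of the Laplacian, so it is dense in $C(\bar\Omega)$. Thus $S'(\bar u)^*$ is injective, and the multiplier is unique.

*Proof of (a).* For feasible $u$, put $h:=u-\bar u$, $y:=S(u)$, $z:=y-\bar y$ and $\vartheta:=e^y-e^{\bar y}-e^{\bar y}z$. Since $h=(A+e^{\bar y})z+\vartheta$, the adjoint equation gives

$$f(u)-\bar f=-\langle\bar\mu,z\rangle+(\bar u,\vartheta)+\tfrac12\|z\|^2+\tfrac12\|h\|^2 .$$

Let $z_0(x):=z(0,x_2)\le0$. Because $y,\bar y\le0$,

$$0\le\vartheta\le\min(|z|,z^2/2)\le2|z_0|+2(z-z_0)^2 .$$

Monotonicity of $d$ gives $a\|\nabla z\|^2+\|z\|^2\le(h,z)$. With Poincaré's inequality in $x_1$,

$$\|z-z_0\|^2\le\|\nabla z\|^2\le\frac{\|h\|^2}{4a}.\tag{7.1}$$

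Hence $|(\bar u,\vartheta)|\le-\langle\bar\mu,z\rangle+5\|h\|^2/a$, which proves the growth estimate.

The Hessian is

$$H(h)=\|h\|^2+\int_\Omega(1+\bar ue^{\bar y})z_h^2\,dx .$$

Estimate (7.1) also holds for $z_h$. For $h\in V_1$ it gives $H(h)\ge(1-\frac9{4a})\|h\|^2\ge\frac12\|h\|^2$. This proves (a), and (d) follows.

*Proof of (b).* The active set is a null set and the control bounds are inactive, so $\mathcal C_0=L^2(\Omega)$. For $h_*:=1+e^{\bar y}$ we have $z_{h_*}=1$, and

$$H(h_*)\to(4+1-9)|\Omega|<0\qquad(a\to\infty).$$

For large $a$, Theorem 4.1 gives (b).

*Proof of (c).* Suppose $u_k\to\bar u$. On $\Omega_k:=\{|u_k-\bar u|\le\frac12\}$ the control bounds are inactive, so $p(u_k,\mu_{k+1})=-u_k$ there. Hence the adjoint states converge to $\bar p$ in measure.

If $\|\mu_{k+1}\|_1\to\infty$ along a subsequence, normalization would give a probability measure in the kernel of $S'(\bar u)^*$. So $(\mu_k)$ is bounded in $L^1(\Omega)$, and injectivity yields $\mu_k\rightharpoonup^*\bar\mu$.

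Let $Y_k:=\{\mu_k+\rho g(u_k)\ge0\}$. On each set $\{|x_1|\ge\varepsilon\}$, the function $g(u_k)$ is eventually bounded above by a negative constant, while $\mu_k\to0$ in $L^1$. Therefore $|Y_k|\to0$.

Put $h_k:=1_{\Omega_k}h_*$. Then $u_k+th_k\in U_{ad}$ for small $|t|$. The function $\tau\mapsto(\mu_k+\rho\tau)_+^2/(2\rho)$ has second derivative at most $\rho$, and outside $Y_k$ it vanishes near $\tau=g(u_k)$. Local optimality and dominated convergence therefore give

$$0\le\mathcal L''(u_k,\mu_{k+1})h_k^2+\rho\int_{Y_k}(S'(u_k)h_k)^2\,dx .$$

The right-hand side tends to $H(h_*)<0$, a contradiction. ∎
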